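\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\theequation{\arabic{section}.\arabic{equation}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Om}{\Omega_{e\mu}}
\begin{document}

\title{Lower Bounds on Charged Lepton Flavour Violation\\
in Supersymmetric Low-Scale Seesaw Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In supersymmetric low-scale seesaw models, loops of heavy neutrinos,
sneutrinos and sleptons can cancel one another. Limits from charged
lepton flavour violation on the light-to-heavy neutrino mixing $\Om$
have therefore been tied to particular sparticle spectra. We identify a
combination of the $\mu\to eee$ amplitudes that is protected against
such cancellations. At one loop and at leading power in the heavy
masses, it implies $B(\mu\to eee)\geq 8\times10^{-7}\,\sigma^2|\Om|^2$,
where $\sigma=\frac16\ln(m_N^2/M_W^2)+\frac{19}{12}$ up to an explicit
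Yukawa correction. The bound assumes a few inequalities among masses and
couplings, chiefly that the running lowers the slepton masses in the
usual way. It does not involve the supersymmetry-breaking scale, the
$\mu$ parameter, the trilinear couplings or the charged Higgs mass.
Combined with $\mu\to e$ conversion in gold, it extends to slepton mixing
of arbitrary angle and phase for a class of spectra with heavier
squarks. For $m_N=1$~TeV and $\tan\beta\geq3$, present data give
$|\Om|<(4.6$--$7.1)\times10^{-4}$, depending on the Yukawa coupling.
Mu3e can improve the $\mu\to eee$ limit on $|\Om|$ by two orders of
magnitude, even if the $\mu\to e\gamma$ amplitude vanishes.
\end{abstract}

\maketitle

\setcounter{equation}{0}
\section{Introduction}\label{intro}

The oscillations of solar, atmospheric, reactor and accelerator neutrinos
show that lepton flavour is not conserved~\cite{PDG}. Charged Lepton
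Flavour Violation (CLFV) has nevertheless escaped detection. The
strongest limits come from muon experiments and are listed in
Table~\ref{TableI}. The limit on $\mu\to eee$ dates from 1988, and the
Mu3e experiment aims to improve it by four orders of magnitude.

\begin{table}[ht]
\begin{tabular}{lclcl}
\hline
Observable &~~~& Upper Limit (90\% CL) &~~~& Future Sensitivity\\
\hline
$B(\mu\to e\gamma)$ && $1.5\times10^{-13}$~\cite{MEG} && $6\times10^{-14}$~\cite{MEG}\\
$B(\mu\to eee)$ && $1.0\times10^{-12}$~\cite{SINDRUM} && $10^{-16}$~\cite{Mu3e}\\
$R^{\rm Au}_{\mu e}$ && $7\times10^{-13}$~\cite{Gold} && --\\
\hline
\end{tabular}
\caption{Experimental input used in this paper.}\label{TableI}
\end{table}

Low-scale seesaw models~\cite{low} are a natural target of these
searches. An approximate lepton-number symmetry keeps the light neutrinos
light, while singlet neutrinos of TeV-scale mass $m_N$ have large Yukawa
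couplings. When such singlets are added to the Standard Model
($\nu_R$SM), the $\mu\to e$ amplitudes are known multiples of a
light-to-heavy mixing parameter $\Om$~\cite{IP95,Alonso}. A limit on a
rate is then directly a limit on $\Om$.

This link is lost when the singlets are added to the Minimal
Supersymmetric Standard Model ($\nu_R$MSSM). Singlet sneutrinos now run in
the loops~\cite{IP09}, and the renormalization group (RG) transmits
flavour violation to the soft supersymmetry (SUSY) breaking
terms~\cite{BM,HMTY,DV}. Ilakovac, Pilaftsis and Popov~\cite{IPP}
computed the photon, $Z$-boson and box formfactors from all three
sources. They derived limits on $m_N$ and on the mixing for a benchmark
of minimal supergravity (mSUGRA), and found that the contributions to
$\mu\to e\gamma$ cancel near $m_N=800$~GeV. Krauss {\it et
al.}~\cite{Krauss} later showed that the supersymmetric $Z$ penguin
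decouples, contrary to earlier claims. The most complete calculation is
that of Abada {\it et al.}~\cite{Abada}. It exhibits several further
regions of cancellation, which its authors stress are important for
interpreting the data. These analyses evaluate the rates point by point.
They leave open how small the rates can be at a given $\Om$, and hence
whether CLFV limits the mixing at all when the sparticle spectrum is
unknown.

Our aim is to answer this question. We construct a combination $\cS$ of
the two vector amplitudes of $\mu\to eee$ from which the $Z$ penguin drops
out. We then prove, under the conditions of Section~\ref{model}, that
sparticle loops cannot cancel the heavy-neutrino part of $\cS$. This gives
a lower bound on $B(\mu\to eee)$ in which no sparticle mass appears. A
second combination $\cU$, which involves $\mu\to e$ conversion, deals with
slepton mixing of the opposite sign. To our knowledge, no such bounds have
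been given for a supersymmetric seesaw model.

The loop functions we start from are
known~\cite{HMTY,IP95,Alonso}; the new results are the inequalities
between them and their consequences. We expand about the unbroken
electroweak phase as in~\cite{BR}. The use of gauge-independent
combinations of penguins and boxes comes from quark flavour
physics~\cite{BBH}. Linear relations among $\mu\to e$ amplitudes were used
in~\cite{ADL} to test the non-supersymmetric inverse seesaw.

Section~\ref{model} defines the model and states our assumptions.
Section~\ref{CLFV} gives the formfactors and derives the two bounds, which
are turned into limits on $\Om$ in Section~\ref{numerics}. We conclude in
Section~\ref{concl}. Appendices~\ref{app:loop} and~\ref{app:ff} contain
the loop functions and formfactors, and Appendix~\ref{app:ineq} proves the
inequalities.

\setcounter{equation}{0}
\section{Low--Scale Seesaw Models and Slepton Mixing}\label{model}

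We use the model of~\cite{IPP}, with three singlet superfields of common
mass. Both its U(1) and its $A_4$ Yukawa textures have the form
$({\bf h}_\nu)_{il}=\xi_ih_l$, with $\xi^\dagger\xi=1$ and $\xi^T\xi=0$.
For three singlets, a rank-one Yukawa matrix is in fact required if the
seesaw masses are to cancel~\cite{KS}. In terms of
$\widehat N=\xi_i\widehat N^C_i$ and $\widehat X=\xi_i^*\widehat N^C_i$,
the superpotential is
\begin{equation}
W\ =\ W_{\rm MSSM}+h_l\,\widehat N\widehat L_l\widehat H_u
+m_N\widehat N\widehat X\;,
\end{equation}
and the third singlet decouples. We allow complex $h_e$, $h_\mu$ and
$h_\tau$, and omit the small terms that break lepton number. We define
\begin{equation}\label{defs}
\Om=\frac{2M_W^2s_\beta^2}{g_w^2m_N^2}\,h_e^*h_\mu\;,\qquad
\eta=\frac{|h_e|^2}{g_w^2}\;,\qquad L=\ln\frac{m_N^2}{M_W^2}\;,
\end{equation}
where $s_\beta=\sin\beta$ and $\tan\beta\geq1$. As in~\cite{IPP}, there is
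no bilinear soft term for the singlets, so the scalar in $\widehat N$ has
squared mass $m^2_{\tilde N}=m_N^2+m^2_{\tilde\nu}$. For the weak angle we
take $t_w^2=3/10$, i.e.\ $s_w^2=3/13\simeq0.231$.

Two conditions are assumed throughout:
\begin{itemize}
\item[(A1)] $m_{\tilde N}\geq m_N$ and $\eta\leq4/3$.
\item[(A2)] The gaugino masses have a common phase, which we set to zero,
and $(\sqrt2-1)M_2\leq M_1\leq m_{\tilde e_R}$.
\end{itemize}
The perturbativity limits of~\cite{IPP} amount to $\sum_l|h_l|^2<0.48$,
which implies $\eta<4/3$. Unified gaugino masses give $M_1\simeq M_2/2$,
so (A2) holds in mSUGRA whenever the bino is lighter than the right-handed
selectron.

We next describe the doublet-slepton mass matrix ${\bf m}^2_{\tilde L}$,
with eigenvalues $y_j$ and spectral projectors $\Pi_j$. Let
\begin{equation}
n=\frac{(h_e^*,h_\mu^*,0)^T}{\sqrt{|h_e|^2+|h_\mu|^2}}\;,\qquad p=|n_e|^2\;.
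\end{equation}
We neglect the charged-lepton Yukawa couplings of the electron and muon in
the running, but keep that of the tau. The doublet in the $e$--$\mu$ plane
orthogonal to $n$ then has no Yukawa coupling. With universal boundary
conditions its number is conserved, so it is an eigenvector of
${\bf m}^2_{\tilde L}$, with an eigenvalue that we call $y_\perp$. For any
function $F$, the $e$--$\mu$ block of $F({\bf m}^2_{\tilde L})$ is
therefore
\begin{equation}\label{block}
F(y_\perp)\,(1-nn^\dagger)+nn^\dagger\sum_jw_jF(y_j)\;,\qquad
w_j=n^\dagger\Pi_jn\geq0\;,\quad\sum_jw_j=1\;.
\end{equation}
Our first bound uses this structure and the following condition:
\begin{itemize}
\item[(A3)] $y_j\leq y_\perp$ for all $j$. If $|h_e|>|h_\mu|$, we also
require $y_j\geq\frac56y_\perp$.
\end{itemize}
The second requirement is absent for the $\mu\to e$ scenarios
of~\cite{IPP}, which have $|h_e|=|h_\mu|$. The first says that Yukawa
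interactions lower the slepton masses. It always holds in the
leading-logarithmic approximation~\cite{HMTY}, where
\begin{equation}
y_\perp{\bf 1}-{\bf m}^2_{\tilde L}=\frac{3m_0^2+|A_0|^2}{8\pi^2}\,
\big({\bf h}_\nu^\dagger{\bf h}_\nu+{\bf h}_e^\dagger{\bf h}_e\big)
\ln\frac{M_{\rm GUT}}{m_N}
\end{equation}
and ${\bf h}_e$ is the charged-lepton Yukawa matrix. Beyond this
approximation the sign may be reversed for $m_0\ll M_{1/2}$, because
$m^2_{H_u}$ becomes negative during the running.

For our second bound we give up both~(\ref{block}) and~(A3), and restrict
the spectrum instead:
\begin{itemize}
\item[(B)] The $e$--$\mu$ block of ${\bf m}^2_{\tilde L}$ does not mix
with the third generation. Its mixing angle and phase are arbitrary. Its
eigenvalues obey $y_1\leq y_2\leq\frac65y_1$, and each of them satisfies
\begin{equation}\label{condB}
y\geq2M_1^2\;,\qquad y\geq\tfrac23M_2^2\;,\qquad
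m^2_{\tilde Q,\tilde u_R,\tilde d_R}\geq5y\;,\qquad
m^2_{\tilde Q}-y\geq60\,(y-M_2^2)\;.
\end{equation}
\end{itemize}
Here the squarks are those of the first generation. For orientation, take
the approximate mSUGRA relations $M_1\simeq0.43M_{1/2}$,
$M_2\simeq0.8M_{1/2}$ and $m^2_{\tilde f}\simeq m_0^2+c_fM_{1/2}^2$, with
$c_f\simeq0.14$, $0.45$ and $4$ for $\tilde e_R$, $\tilde L$ and the
squarks. Then (A2) and~(\ref{condB}) correspond to
$0.2\lesssim m_0/M_{1/2}\lesssim0.5$, which lies in the gaugino-dominated
region where (A3) is in doubt.

\setcounter{equation}{0}
\section{Lower Bounds on Charged Lepton Flavour Violation}\label{CLFV}

We work at one loop with RG-evolved soft masses, as in~\cite{IPP,Abada},
and keep the leading power of $1/m_N^2$ and $1/M_{\rm SUSY}^2$. Thus
electroweak mixing among the sparticles is treated as a perturbation. We
expand neither in $m_N/M_{\rm SUSY}$ nor in the slepton flavour mixing,
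and we keep the terms quartic in~$h_l$.

\subsection{Amplitudes and Formfactors}

The vector interactions of a left-handed muon with a chiral fermion $f$
are
\begin{equation}\label{Leff}
{\cal L}=\frac{\alpha_w^2}{4M_W^2}\,(\bar e\gamma^\mu P_L\mu)
\sum_fC_f\,\bar f\gamma_\mu f\;,\qquad
C_f=-2s_w^2Q_f\,(f_\gamma-f_Z)-2T_3^f\,f_Z+b_f\;.
\end{equation}
Here $f_\gamma$, $f_Z$ and $b_f$ are the photon monopole, $Z$-boson and
box formfactors. In the notation of~\cite{IP95,Alonso},
$f_\gamma=-F_\gamma$, $f_Z=-F_Z$ and $b_{e_L}=-\frac12F_{\rm Box}$. We
write $d=-2s_w^2G_\gamma$ for the dipole formfactor that interferes with
these terms.

The formfactors $f_Z$ and $d$ need Higgs insertions. They depend on
gaugino--higgsino and left--right mixing already at leading power, and we
treat them as {\em arbitrary complex numbers}. By contrast, sparticle loops
contribute to $f_\gamma$ and $b_f$ through dimension-six operators without
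Higgs fields. These loops can be evaluated in the unbroken phase. An
external lepton then couples either to a gaugino and a doublet slepton, or
to a higgsino and the singlet sneutrino, and the two kinds of loop do not
mix.

The loop functions $P_S$, $P_F$, $J$, $I$ and $E_{AB}$ used below are
defined in Appendix~\ref{app:loop}; the first four are positive. As shown
in Appendix~\ref{app:ff}, the heavy neutrinos contribute
\begin{align}
f_\gamma^N&=\Om\Big[\frac L6+\frac7{12}
+\cot^2\!\beta\;m_N^2P_S(m_N^2,M_{H^+}^2)\Big]\,,\qquad
b^N_{d_L}=\Om\,,\qquad b^N_{u_L}=-4\Om\,,\nonumber\\
b^N_{e_L}&=\Om\bigg[1-\frac{\eta\,m_N^2}{2s_\beta^2}
\int_0^\infty\!\frac{du}{(u+m_N^2)^2}
\Big(s_\beta^2+\frac{c_\beta^2\,u}{u+M_{H^+}^2}\Big)^2\bigg]\,.\label{ffN}
\end{align}
The singlet sneutrino contributes
\begin{equation}\label{ffNt}
f_\gamma^{\tilde N}=\Om\,\frac{m_N^2}{s_\beta^2}\,P_F(|\mu|^2,m^2_{\tilde N})\;,
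\qquad
b^{\tilde N}_{e_L}=-\Om\,\frac{\eta\,m_N^2}{2s_\beta^2}\,
J(|\mu|^2;m^2_{\tilde N},m^2_{\tilde N})\;.
\end{equation}
The soft SUSY-breaking (SB) terms are
\begin{equation}\label{ffSB}
f^{\rm SB}_\gamma=M_W^2\sum_j(\Pi_j)_{e\mu}\,\hat f_\gamma(y_j)\;,\qquad
b_f^{\rm SB}=M_W^2\sum_j(\Pi_j)_{e\mu}\,\hat b_f(y_j,m^2_{\tilde f})\;.
\end{equation}
For $f=e_L$, the second argument runs over the $y_k$ with weights
$(\Pi_k)_{ee}$. With $J_2$ and $I_2$ evaluated at the wino mass,
\begin{align}
\hat f_\gamma&=2P_F(M_2^2,y)+P_S(M_2^2,y)+t_w^2P_S(M_1^2,y)\;,\nonumber\\
\hat b_{e_L}&=-J_2-\tfrac14E_{22}-\tfrac12t_w^2E_{12}-\tfrac14t_w^4E_{11}\;,\nonumber\\
\hat b_{d_L}&=-J_2-\tfrac14E_{22}+\tfrac16t_w^2E_{12}-\tfrac1{36}t_w^4E_{11}\;,\nonumber\\
\hat b_{u_L}&=2I_2-\tfrac14E_{22}-\tfrac16t_w^2E_{12}-\tfrac1{36}t_w^4E_{11}\;,\nonumber\\
\hat b_{f_R}&=Q_f^2\,t_w^4E_{11}\;.\label{hat}
\end{align}

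\subsection{The Decay {\boldmath $\mu\to eee$}}

The general expression for the branching ratio is given
in~\cite{OOS,IPP}. Up to powers of $m_e/m_\mu$, the scalar operators and
those with a right-handed muon do not interfere with~(\ref{Leff}) and add
a non-negative term. Completing the squares in the remaining terms gives
\begin{equation}\label{rate}
B(\mu\to eee)\ \geq\ \frac{\alpha_w^2}{64\pi^2}
\Big[\,2|C_{e_L}+2d|^2+|C_{e_R}+2d|^2+\Lambda|d|^2\Big]\;,\qquad
\Lambda=8\ln\frac{m_\mu^2}{m_e^2}-34\simeq51.3\;.
\end{equation}
By~(\ref{Leff}), the $Z$-boson formfactor cancels in the combination
\begin{equation}\label{S}
\cS\ \equiv\ C_{e_L}+\frac{1-2s_w^2}{2s_w^2}\,C_{e_R}
\ =\ f_\gamma+b_{e_L}+\frac76\,b_{e_R}\;.
\end{equation}
Since $\cS=(C_{e_L}+2d)+\frac76(C_{e_R}+2d)-\frac{13}3d$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
B(\mu\to eee)\ \geq\ \frac{\alpha_w^2}{64\pi^2\kappa}\,|\cS|^2\;,\qquad
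\kappa=\frac12+\frac{49}{36}+\frac{169}{9\Lambda}\simeq2.23\;.
\end{equation}

Our main result is the following. {\em Under conditions (A1)--(A3), the
ratio $\cS/\Om$ is real and not smaller than}
\begin{equation}\label{sigma}
\sigma\ =\ \frac L6+\frac{19}{12}-\frac{7\eta}{12s_\beta^2}\ >\ 0\;.
\end{equation}
{\em Consequently,}
\begin{equation}\label{main}
B(\mu\to eee)\ \geq\ \frac{\alpha_w^2}{64\pi^2\kappa}\;\sigma^2\,|\Om|^2\;.
\end{equation}
The reason is that $f_\gamma$ is a transition charge radius. In each loop
the virtual particles carry the charge of the lepton, so all the photon
penguins have the same sign. Some boxes have the opposite sign, and we
have to show that they are too small to matter.

We begin with the singlets. The integral in~(\ref{ffN}) is at most
$1/m_N^2$ and $P_S>0$, so
$\cS^N/\Om\geq L/6+19/12-\eta/(2s_\beta^2)$. In Appendix~\ref{app:snu} we
prove that
\begin{equation}\label{ineq0}
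P_F(x,y)-\frac\eta2\,J(x;y,y)\ \geq\ -\frac{\eta}{12y}
\qquad\mbox{for}\quad0\leq\eta\leq\frac43\;.
\end{equation}
With (A1), this gives $\cS^{\tilde N}/\Om\geq-\eta/(12s_\beta^2)$, and
hence
\begin{equation}\label{singlet}
(\cS^N+\cS^{\tilde N})/\Om\ \geq\ \sigma\;.
\end{equation}

For the SB terms we introduce the symmetric function
\begin{equation}
\Psi(y,y')=\phi(y)+\phi(y')+\hat b_{e_L}(y,y')\;,\qquad
\phi(y)=\hat f_\gamma(y)+\tfrac76\,\hat b_{e_R}(y,m^2_{\tilde e_R})\;.
\end{equation}
The central inequality, proved in Appendix~\ref{app:S} from (A2) alone, is
\begin{equation}\label{ineq1}
K_S(y,y')\ \equiv\ -\partial_y\Psi(y,y')\ \geq\ 0
\qquad\mbox{for}\quad y\leq\tfrac65\,y'\;.
\end{equation}
Inserting~(\ref{block}) into~(\ref{ffSB}), we find
$\cS^{\rm SB}=M_W^2\,n_en_\mu^*\,T(p)$, where
\begin{equation}
T(p)=\sum_{j,k}w_jw_k\Big\{(1-p)\big[\Psi(y_j,y_\perp)-\Psi(y_\perp,y_\perp)\big]
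+p\,\big[\Psi(y_j,y_k)-\Psi(y_\perp,y_k)\big]\Big\}\;.
\end{equation}
The factor $n_en_\mu^*$ has the phase of $\Om$, so it remains to show that
$T(p)\geq0$.

If all the $y_j$ lie in $[\frac56y_\perp,y_\perp]$, both square brackets
are non-negative by~(\ref{ineq1}). Otherwise (A3) gives $p\leq\frac12$. As
$T$ is linear in $p$ at fixed $w_j$, it suffices to examine $p=0$ and
$p=\frac12$. At $p=0$ only the first bracket appears, and it is
non-negative for any $y_j\leq y_\perp$. At $p=\frac12$ the symmetry of
$\Psi$ gives
\begin{equation}
T(\tfrac12)=\tfrac12\sum_{j,k}w_jw_k
\big[\Psi(y_j,y_k)-\Psi(y_\perp,y_\perp)\big]\;.
\end{equation}
In each term, raise the smaller argument of $\Psi(y_j,y_k)$ to the larger
one, and then raise both together to $y_\perp$. This path involves
$K_S(y,y')$ only for $y\leq y'$, so $\Psi$ does not increase along it.
Thus $T(\frac12)\geq0$, which completes the proof of~(\ref{main}).

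Three comments are useful. First, the argument shows that
$|\cS|\geq\sigma|\Om|+|\cS^{\rm SB}|$, so slepton mixing can only
strengthen the bound. For $\eta\to0$ the constant $\sigma$ is optimal,
since it is attained when the sparticles and $H^\pm$ decouple.

Second, $T\geq0$ does need some limit on the splitting when
$|h_e|>|h_\mu|$. Let $p\to1$ and $y_\perp\to\infty$, and let the light
doublet slepton, the gauginos and $\tilde e_R$ have a common squared mass
$y$. Then $T\to-7/(240y)$.

Third, at quadratic order in the Yukawa couplings the rank of
${\bf h}_\nu$ plays no role. Consider any number of degenerate singlet
pairs with universal soft terms, as in~\cite{Abada}, and suppose that
$({\bf m}^2_{\tilde L})_{e\mu}=-k\,({\bf h}^\dagger_\nu{\bf h}_\nu)_{e\mu}$
with $k\geq0$. Then
$\cS^{\rm SB}=kM_W^2({\bf h}^\dagger_\nu{\bf h}_\nu)_{e\mu}K_S(y,y)$. Given
(A2), the bound~(\ref{main}) therefore holds at this order with $\eta=0$,
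for an arbitrary Yukawa matrix.

\subsection{Coherent {\boldmath $\mu\to e$} Conversion and Arbitrary Slepton Mixing}

Slepton mixing of the opposite sign can cancel the singlet contribution to
$\cS$. We now show that it then adds to the singlet contribution in a
different amplitude.

The vector amplitude for conversion in a nucleus with $Z$ protons and $N$
neutrons is proportional to
\begin{equation}
Q=(2Z+N)(C_{u_L}+C_{u_R})+(Z+2N)(C_{d_L}+C_{d_R})\;.
\end{equation}
Its penguin part is $-4s_w^2Z(f_\gamma-f_Z)+(N-Z)f_Z$. Hence $f_Z$ cancels
in $Q+\chi\,C_{e_R}$, where $\chi=2Z+(N-Z)/(2s_w^2)$. For gold we have
$Z=79$, $N=118$ and $\chi=242.5$, and we define
\begin{equation}\label{U}
\cU\ \equiv\ \frac{Q+\chi\,C_{e_R}}{39}\ =\ f_\gamma+
\frac{276\,(b_{u_L}+b_{u_R})+315\,(b_{d_L}+b_{d_R})+242.5\,b_{e_R}}{39}\;.
\end{equation}

Our second result is the following. {\em Assume (A1), (A2) and (B), and
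let $\upsilon=19.6-L/(2s_\beta^2)$ be positive. Then, for every slepton
mixing angle and phase,}
\begin{equation}\label{second}
|\Om|\ \leq\ \max\Big(\frac{|\cS|}{\sigma}\,,\ \frac{|\cU|}{\upsilon}\Big)\;.
\end{equation}

To prove it, note that the $W$-boson boxes in~(\ref{ffN}) contribute
$-\frac{789}{39}\Om$ to $\cU$. The functions $P_{S,F}$ decrease with both
masses. For $M_{H^+},|\mu|\geq M_W$, the limits~(\ref{asym}) then give
$(f^N_\gamma+f_\gamma^{\tilde N})/\Om\leq L/(2s_\beta^2)+7/12$. Therefore
\begin{equation}\label{singletU}
(\cU^N+\cU^{\tilde N})/\Om\ \leq\ -\upsilon\;.
\end{equation}
The singlets thus contribute to $\cS$ and $\cU$ with opposite signs.

The sleptons contribute with equal signs. Let $\hat\cU(y)$ be the
right-hand side of~(\ref{U}) formed from the functions~(\ref{hat}).
Appendix~\ref{app:U} shows that (A2) and~(\ref{condB}) imply
\begin{equation}\label{ineq2}
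K_U(y)\ \equiv\ -\partial_y\,\hat\cU(y)\ >\ 0\;.
\end{equation}
The conditions~(\ref{condB}) are linear in $y$, so they hold throughout
$[y_1,y_2]$. With $\zeta=(\Pi_1)_{e\mu}=-(\Pi_2)_{e\mu}$, we have
\begin{equation}
\cS^{\rm SB}=\zeta M_W^2\sum_k(\Pi_k)_{ee}\int_{y_1}^{y_2}\!dy\,K_S(y,y_k)\;,
\qquad
\cU^{\rm SB}=\zeta M_W^2\int_{y_1}^{y_2}\!dy\,K_U(y)\;.
\end{equation}
Both are non-negative multiples of $\zeta$. If ${\rm Re}(\zeta/\Om)\geq0$,
then~(\ref{singlet}) gives ${\rm Re}(\cS/\Om)\geq\sigma$. If not,
then~(\ref{singletU}) gives ${\rm Re}(\cU/\Om)\leq-\upsilon$. This
proves~(\ref{second}).

\setcounter{equation}{0}
\section{Numerical Results}\label{numerics}

The numbers in this section follow by substitution in the formulae above.
We use $M_W=80.37$~GeV and $\alpha_w=0.0339$. Equation~(\ref{CS}) becomes
$B(\mu\to eee)\geq8.2\times10^{-7}|\cS|^2$, so the SINDRUM limit implies
\begin{equation}
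|\cS|<1.1\times10^{-3}\;.
\end{equation}

To limit $\cU$, we neglect Higgs-mediated scalar operators in the
conversion amplitude, as is done in~\cite{IPP} for moderate $\tan\beta$.
No such assumption enters~(\ref{main}). From
$B(\mu\to e\gamma)\geq3\alpha_w^2|d|^2/(8\pi\alpha)$ we get
$|d|<2.9\times10^{-6}$, and~(\ref{rate}) then gives
$|C_{e_R}|<7.5\times10^{-4}$. The overlap integrals for gold are
$V^{(p)}=0.0974$ and $V^{(n)}=0.146$~\cite{KKO}, whose ratio equals $Z/N$
to $0.4\%$. With $\Gamma_{\rm capture}=13.07\times10^6~{\rm s}^{-1}$, the
conversion rate is~\cite{KKO,Alonso}
\begin{equation}
R^{\rm Au}_{\mu e}\ \geq\
\frac{2G_F^2\alpha_w^2m_\mu^5}{(4\pi)^2\,\Gamma_{\rm capture}}
\Big(\frac{V^{(p)}}Z\Big)^2|Q+Q_{\rm dip}|^2
\ =\ 4.6\times10^{-9}\,|Q+Q_{\rm dip}|^2\;,
\end{equation}
where the dipole term has size $|Q_{\rm dip}|\simeq130\,|d|$. It follows
that $|Q|<0.013$ and
\begin{equation}
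|\cU|<5.0\times10^{-3}\;.
\end{equation}

\begin{table}[ht]
\begin{tabular}{c|ccc|c}
\hline
&\multicolumn{3}{c|}{$10^4\,|\cS|_{\max}/\sigma$}&~$10^4\,|\cU|_{\max}/\upsilon$\\
$m_N$ [TeV]~&~$\eta\to0$~&~$\eta=0.55$~&~$\eta=4/3$~&\\
\hline
1&4.6&5.4&7.1&3.0\\
3&4.0&4.5&5.7&3.2\\
10&3.5&3.9&4.8&3.5\\
\hline
\end{tabular}
\caption{Upper limits on $10^4\,|\Om|$ for $\tan\beta\geq3$. Under
(A1)--(A3) the limit is the entry derived from $\cS$. Under (A1), (A2) and
(B) it is the larger of that entry and the last one in the row. The value
$\eta=0.55$ covers the perturbative range of the textures
in~\cite{IPP}.}\label{TableII}
\end{table}

Table~\ref{TableII} lists the resulting limits. For $m_N\leq10$~TeV, the
limit is essentially unchanged when (A3) is replaced by~(B). Under
(A1)--(A3) it applies in particular at a zero of the $\mu\to e\gamma$
amplitude, of the conversion amplitude, or of both.

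We can also say how much room there is for improvement. The decoupling
limit satisfies our conditions and reproduces the $\nu_R$SM, where
$f_Z=(\frac32L-\frac52)\Om$ and $d=-s_w^2\Om$ for small Yukawa
couplings~\cite{IP95,Alonso}. At $m_N=1$~TeV, the square bracket
in~(\ref{rate}) is then $38\,|\Om|^2$, whereas $\sigma^2/\kappa=2.6$. At
this mass and for $\eta\to0$, no spectrum-independent limit on $|\Om|$
from $\mu\to eee$ can be stronger than ours by more than a factor of~$3.8$.

The present limits are similar in size to the indirect one obtained from
flavour-conserving data through
$|\Om|^2\leq\Omega_{ee}\Omega_{\mu\mu}$~\cite{Blennow}. They are stronger
than the perturbativity limit for $m_N\lesssim4$~TeV. If Mu3e reaches
$B(\mu\to eee)<10^{-16}$, the entries derived from $\cS$ fall by a factor
of 100, and under (A1)--(A3)
\begin{equation}
|\Om|<7.1\times10^{-6}\qquad(m_N\geq1~{\rm TeV},\ \tan\beta\geq3)\;.
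\end{equation}
This is below the value $1.3\times10^{-5}$ that MEG~II gives in the
$\nu_R$SM, where no sparticle loops are present.

\setcounter{equation}{0}
\section{Conclusions}\label{concl}

We have shown that cancellations between heavy neutrinos and sparticles
cannot remove the decay $\mu\to eee$ in the $\nu_R$MSSM, under the
conditions (A1)--(A3). The $Z$-boson and dipole formfactors can be left
arbitrary, because one combination of amplitudes contains neither. In that
combination the slepton loops add to the heavy-neutrino loops, and the
sneutrino loops can subtract only a small, explicitly bounded amount. The
resulting inequality~(\ref{main}) replaces the point-by-point limits
of~\cite{IPP,Abada} by a limit that holds for all spectra obeying these
conditions. For spectra of type~(B), conversion in gold gives essentially
the same limit without any assumption on the angle or phase of the slepton
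mixing.

The bounds hold at one loop and at leading power in the heavy masses. We
have not shown that (A3) and (B) together exhaust the parameter space of
mSUGRA. Nor have we treated several non-degenerate singlet pairs, whose
contributions can cancel among themselves even without supersymmetry.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{LOOP FUNCTIONS}\label{app:loop}

Let $x$ be the squared mass of the fermion in the loop, and $y$, $y'$
those of the scalars. Put $G=1/(u+x)$, $G_A=1/(u+M_A^2)$, $D=1/(u+y)$ and
$D'=1/(u+y')$. All $u$ integrals run from $0$ to $\infty$. With
$\Delta=zx+(1-z)y$, we define
\begin{align}
P_S(x,y)&=\frac16\int du\,u^3GD^4=\frac16\int_0^1dz\,\frac{(1-z)^3}\Delta\;,\nonumber\\
P_F(x,y)&=\frac16\int du\,u^3(G^3D^2+2G^4D)=\frac16\int_0^1dz\,\frac{z^2(3-z)}\Delta\;,\nonumber\\
J(x;y,y')&=\int du\,u^2G^2DD'\;,\qquad I(x;y,y')=x\int du\,uG^2DD'\;,\nonumber\\
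E_{AB}(y,y')&=\int du\,u\,(u-2M_AM_B)\,G_AG_BDD'\;.
\end{align}
Thus $E_{AA}=J-2I$ at $x=M_A^2$. When all squared masses equal $y$, we have
$y\,(P_S,P_F,J,I)=(\frac1{24},\frac18,\frac13,\frac16)$. For $m_N\gg M_W$,
\begin{equation}\label{asym}
m_N^2P_S(m_N^2,M_W^2)\to\frac L6-\frac{11}{36}\;,\qquad
m_N^2P_F(M_W^2,m_N^2)\to\frac L3-\frac49\;.
\end{equation}

To compare penguins with boxes, we bring them to a common measure. A dot
denotes $-\partial/\partial y$ at fixed $y'$. Let $\rho=G/D$ and $r=D'/D$,
and define the average
\begin{equation}
\langle F\rangle=20y^2\int du\,u^3D^6F\;,\qquad
\langle1\rangle=1\;,\qquad\langle yD\rangle=\tfrac13\;.
\end{equation}
We use $xG^2=G-uG^2$ and the integrations by parts
$\int u^2F=-\frac13\int u^3\partial_uF$ and
$\int uF=\frac16\int u^3\partial_u^2F$, whose boundary terms vanish here.
In units of $1/(120y^2)$, the result is
\begin{align}
\dot P_S&=\langle4\rho\rangle\;,&
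\dot J&=\langle2\rho^2r\,(2\rho+2+r)\rangle\;,\nonumber\\
\dot P_F&=\langle2\rho^4+2\rho^3\rangle\;,&
\dot I&=\langle2\rho r\,(3+2r+r^2-\rho^2)\rangle\;.\label{poly}
\end{align}
These units are understood whenever a dotted function is compared with an
average or a pure number.

\section{ONE--LOOP FORMFACTORS}\label{app:ff}

Consider a lepton coupled with strength $\lambda$ to a fermion and a
scalar. Equations~(15) and~(18) of~\cite{HMTY} give the photon monopole
$A_1=|\lambda|^2P/(16\pi^2)$, where $P=P_S$ if the scalar is charged and
$P=P_F$ if the fermion is charged. In our normalization this reads
$f_\gamma=2M_W^2|\lambda|^2P/g_w^2$. The charged wino, neutral wino and
bino have $|\lambda|^2/g_w^2=1$, $\frac12$ and $\frac12t_w^2$. For the
higgsino and $H^\pm$ loops, $|\lambda|^2$ is replaced by $h_e^*h_\mu$ and
$c_\beta^2h_e^*h_\mu$, respectively.

The boxes can be obtained together. After a Fierz transformation, scalar
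exchange with an external Weyl field $\psi$ acts on the internal fermion as
a vector potential
$V_\mu=\frac12|\lambda|^2D\,\psi^\dagger\bar\sigma_\mu\psi$. If the two
chiralities of a Dirac fermion feel potentials $V_L$ and $V_R$, closing
the loop gives
\begin{equation}\label{master}
{\cal L}=-\frac1{32\pi^2}\int du\,uG^2
\big[u\,(V_L^2+V_R^2)+4x\,V_L\!\cdot\!V_R\big]\;.
\end{equation}
The fields $e_L$ and $d_L$ contribute to $V_L$ for the charged wino, while
$u_L$ contributes with the opposite sign to $V_R$. This gives the terms
$-J_2$ and $2I_2$ in~(\ref{hat}).

For a Majorana fermion, $V_R=-V_L$ and~(\ref{master}) is halved. Summing
over the neutral gauginos gives $\mp\sum_{A,B}\nu_A\nu_BE_{AB}$, with
$\nu_2=-T_3^f$ and $\nu_1=-t_w^2(Q_f-T_3^f)$. The upper sign applies to
left-handed $f$. These are the remaining terms in~(\ref{hat}), and they
agree with the gaugino limit of~\cite{HMTY}.

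The $V_L^2$ term also gives the higgsino box in~(\ref{ffNt}). With the
$H_u^+$ propagator $D=s_\beta^2/u+c_\beta^2/(u+M_{H^+}^2)$, it gives the
term proportional to $\eta$ in~(\ref{ffN}). The terms $L/6+7/12$, $1$ and
$-4$ in~(\ref{ffN}) are the $W$-boson and Goldstone loops of the $\nu_R$SM
for $m_N\gg M_W$, which we take from~\cite{IP95,Alonso}. As a check,
inserting them in $\frac14(C_{q_L}+C_{q_R})$ with
$f_Z=(\frac32L-\frac52)\Om$ reproduces Eqs.~(4.1) and~(4.2)
of~\cite{Alonso}.

\section{INEQUALITIES FOR THE LOOP FUNCTIONS}\label{app:ineq}

\subsection{Sneutrino Loops}\label{app:snu}

Integrating $J$ by parts, we have
\begin{equation}
P_F-\frac\eta2J(x;y,y)=\frac16\int du\,u^3D^5
\big[2\rho^4+\rho^3-2\eta(\rho^3+\rho^2)\big]\;,\qquad
\frac16\int du\,u^3D^5=\frac1{24y}\;.
\end{equation}
It suffices to show that the square bracket plus $2\eta$ is non-negative.
This quantity is linear in $\eta$ and positive at $\eta=0$. At
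$\eta=\frac43$ it equals $\frac13(6\rho^4-5\rho^3-8\rho^2+8)$. For
$\rho>0$, the quartic in parentheses has its minimum at
$\rho=(15+\sqrt{1761})/48$, where it exceeds $0.27$. This
proves~(\ref{ineq0}).

\subsection{Neutral Gaugino Boxes}

We need three auxiliary bounds. First, let $x=M_1^2$ and $y'\geq x$. The
ratio $D'/G$ is non-decreasing in $u$, and the integrand of $\dot E_{11}$
changes sign from negative to positive at $u=2x$. Replacing $D'/G$ by its
value at that point can only lower the integral, so
\begin{equation}\label{aux1}
\dot E_{11}(y,y')\geq\frac{3x}{2x+y'}\,\dot E_{11}(y,x)\;,\qquad
\dot E_{11}(y,x)=\langle2\rho^2(3\rho^2-2\rho-6)\rangle\geq-12\;.
\end{equation}
The last polynomial follows from~(\ref{poly}) with $r=\rho$. Its minimum is
$-11.94$, at $\rho=(1+\sqrt{17})/4$.

Second, with $m=M_AM_B$ we have $G_AG_B\leq(u+m)^{-2}$. Hence
$-\frac13\leq u(u-2m)G_AG_B\leq1$. Since $\int du\,D^2D'\leq1/(yy')$,
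\begin{equation}\label{aux2}
-40\,y/y'\ \leq\ \dot E_{AB}\ \leq\ 120\,y/y'\;.
\end{equation}

Third, let $y\leq\frac65y'$, so that $r\leq\frac65$. Using $uG\leq1$, we get
$\dot E_{11}\leq\dot J\leq\frac65\int du\,uGD^3$. Moreover,
\begin{equation}
9\dot P_S-\int du\,uGD^3=\int du\,(uG)\,D^3(6u^2D^2-1)\ \geq\ 0\;.
\end{equation}
Indeed, $uG$ is increasing, while $D^3(6u^2D^2-1)$ has zero integral and
changes sign once, from negative to positive. Therefore
\begin{equation}\label{aux3}
\dot E_{11}(y,y')\ \leq\ \tfrac{54}5\,\dot P_S(M_1^2,y)\;.
\end{equation}

\subsection{The Leptonic Combination}\label{app:S}

Here $r\leq\frac65$. Condition (A2) implies $M_1^2+2M_1M_2\geq M_2^2$, and
so $(u-2M_1M_2)G_1\leq uG_2$ for all $u\geq0$. Thus
$\dot E_{12}\leq\dot J_2$, and~(\ref{hat}) gives $K_S\geq K_2+t_w^2K_1$,
where
\begin{align}
K_2&=2\dot P_F+\dot P_S-\tfrac75\dot J+\tfrac12\dot I&&(x=M_2^2)\;,\nonumber\\
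K_1&=\dot P_S-\tfrac3{40}\dot E_{11}(y,y')
+\tfrac7{20}\dot E_{11}(y,m^2_{\tilde e_R})&&(x=M_1^2)\;.
\end{align}

For the wino part, put $v=\rho/r$ and $s=1/r\geq\frac56$.
By~(\ref{poly}), $K_2=\langle\rho r^3\,W\rangle$ with
\begin{equation}
W=4v^3+\big(4s-\tfrac{33}5\big)v^2-\tfrac{14}5(2s+1)v+4s^3+3s^2+2s+1\;.
\end{equation}
We have $\partial_sW=(2v-\frac75)^2+12s^2+6s+\frac1{25}>0$, so $W$ is
smallest at $s=\frac56$. There
\begin{equation}
W=4v\big(v-\tfrac{11}{10}\big)^2
+\tfrac{83}{15}v^2-\tfrac{923}{75}v+\tfrac{763}{108}\;.
\end{equation}
The last three terms form a quadratic with negative discriminant. Hence
$K_2>0$.

For the bino part there are two cases. If
$\dot E_{11}(y,m^2_{\tilde e_R})\geq0$, then~(\ref{aux3}) gives
$K_1\geq0.19\,\dot P_S>0$. Otherwise~(\ref{aux1}) implies
$\dot E_{11}(y,m^2_{\tilde e_R})\geq\dot E_{11}(y,x)$, because the
prefactor there is at most one. Then $K_1\geq\langle\rho\,Y\rangle$, with
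\begin{equation}
Y=4+\tfrac7{10}\rho\,(3\rho^2-2\rho-6)
-\tfrac3{20}r\big[(\rho-1)(4\rho+6+r)-3r-2r^2\big]\;.
\end{equation}
For $\rho\leq1$ the square bracket is negative and
$\rho(3\rho^2-2\rho-6)\geq-5$, so $Y\geq\frac12$. For $\rho=1+\epsilon$
with $\epsilon>0$, we have
$\rho(3\rho^2-2\rho-6)\geq-5-\epsilon+7\epsilon^2$. Using $r\leq\frac65$,
\begin{equation}
Y\ \geq\ 0.5-2.716\,\epsilon+4.18\,\epsilon^2\ >\ 0\;.
\end{equation}
This proves~(\ref{ineq1}).

\subsection{The Semileptonic Combination}\label{app:U}

By~(\ref{hat}) and~(\ref{U}), $K_U=K_2'+K_1'$, where
\begin{align}
K_2'={}&2\dot P_F+\dot P_S-c_1\dot J+c_2\dot I
\qquad(x=M_2^2,\ y'=m^2_{\tilde Q})\;,\qquad
c_1=\frac{462.75}{39}\;,\quad c_2=\frac{847.5}{39}\;,\nonumber\\
K_1'={}&t_w^2\dot P_S(M_1^2,y)+\frac{t_w^2}6\dot E_{12}^{\tilde Q}
+\frac{t_w^4}{39}\Big[242.5\,\dot E_{11}^{\tilde e_R}
+\frac{368}3\dot E_{11}^{\tilde u_R}+35\,\dot E_{11}^{\tilde d_R}
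-\frac{591}{36}\dot E_{11}^{\tilde Q}\Big]\;.
\end{align}
The superscript names the sfermion whose squared mass is $y'$. Since
$\langle1/\rho\rangle=(2+x/y)/3$, Jensen's inequality gives
\begin{equation}\label{Jensen}
\langle\rho^k\rangle\geq\Big(\frac3{2+x/y}\Big)^k\qquad(k>0)\;.
\end{equation}

Consider $K_1'$ first, and use~(\ref{condB}). By~(\ref{Jensen}),
$\dot P_S\geq24/5$. By~(\ref{aux1}), $\dot E_{11}^{\tilde e_R}\geq-12$ and
$\dot E_{11}^{\tilde u_R,\tilde d_R}\geq-3$. By~(\ref{aux2}),
$\dot E_{12}^{\tilde Q}\geq-8$ and $\dot E_{11}^{\tilde Q}\leq24$.
Therefore
\begin{equation}
K_1'\ \geq\ 1.44-0.40-6.72-1.10-0.91\ =\ -7.69\;.
\end{equation}

By~(\ref{poly}), $K_2'$ is the average of
\begin{equation}\label{K2p}
4\rho^4+4\rho^3+4\rho+2\rho r\big[-4+(2c_2-c_1)r+c_2r^2\big]
-2\rho r\,(\rho-1)(H+c_1r)\;,
\end{equation}
where $H=(c_2+2c_1)\rho+c_2+4c_1\leq45.5\rho+69.2$. The term with the
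square bracket is at least $-8\rho/(2c_2-c_1)>-0.26\rho$.

If $M_2^2\geq y$, then $\rho\leq1$ and the last term of~(\ref{K2p}) is
non-negative. Applying~(\ref{Jensen}) with $x/y\leq\frac32$, we obtain
\begin{equation}
K_2'\ \geq\ 4\big(\tfrac67\big)^4+4\big(\tfrac67\big)^3
+3.74\times\tfrac67\ >\ 7.88\;.
\end{equation}
If $M_2^2<y$, then $\rho>1$. We have $1/r-1=(m^2_{\tilde Q}-y)D$ and
$1-1/\rho=(y-M_2^2)D$, so the last condition in~(\ref{condB}) becomes
$r(\rho-1)\leq\rho(1-r)/60$. Since $(1-r)(H+c_1r)\leq H$, the last term
of~(\ref{K2p}) is at least $-\rho^2H/30$. The whole
expression~(\ref{K2p}) is then at least
\begin{equation}
4\rho^4+2.48\rho^3-2.31\rho^2+3.74\rho\ \geq\ 7.91\;.
\end{equation}
In both cases $K_U>7.88-7.69>0$, which proves~(\ref{ineq2}).

\end{document}
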